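\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Matrix}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spm}{Sp}

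\begin{document}

\title[A short proof of the spectral halo theorem]{A short proof of the spectral halo theorem for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a totally real field $F$ and an odd prime $p$ totally split in $F$, Ren and Zhao showed that the eigenvariety of a definite quaternion algebra over $F$ breaks up, near the boundary of the weight space, into pieces that are finite over the weight space and are cut out by the slopes at the primes above $p$. We give a short proof of this theorem, with a slightly finer decomposition. The proof looks at one eigenform and one prime at a time, and uses no Newton polygons, Atkin--Lehner theory or classical forms. Its main step shows that if the normalized slope of an eigenform is an integer, then its normalized eigenvalue is congruent to a root of unity. We also recover the corresponding theorem for Hilbert modular eigenvarieties.
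\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When Coleman and Mazur constructed the eigencurve \cite{CM}, they asked how the slopes of its points behave as the weight approaches the boundary of the weight space. Buzzard and Kilford \cite{BK} found the answer for $p=2$ and tame level $1$: near the boundary the eigencurve is a disjoint union of annuli, and on each of them the slope is proportional to the valuation of the weight parameter $T$. The first general decomposition theorem is due to Liu, Wan and Xiao \cite[Theorem~1.3]{LWX}. For a definite quaternion algebra over $\QQ$, they split the spectral curve over the region $|T|>1/p$ into finite flat pieces according to the slope. Johansson and Newton gave a shorter proof of the estimate underlying this result \cite{JN1}, and extended the result to Hilbert modular forms whose weight varies at a single place \cite{JN2}. Ren and Zhao \cite{RZ} then treated the full eigenvariety over a totally real field in which $p$ splits completely. Later, Diao and Yao \cite{DY} applied the method of \cite{LWX} to modular symbols and proved the halo conjecture for the Coleman--Mazur eigencurve.

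The purpose of this paper is to give a short proof of the theorem of Ren and Zhao. As far as we know, theirs is the only previous proof for a general totally real field.

Let $F$ be a totally real field in which the odd prime $p$ splits completely. Let $I$ be the set of primes above $p$, so that $\calO_p:=\calO_F\otimes\ZZ_p=\ZZ_p^I$. The weight space $\calW$ parametrizes the continuous characters $\chi=(\nu,\mu)$ of $\calO_p^\times\times\ZZ_p^\times$. To such a character we attach
\[
n=(n_i)_{i\in I}:=\nu^{-2}\cdot(\mu\circ\Nm_{F/\QQ})
\qquad\text{and}\qquad
T_i:=n_i(\exp(p))-1,
\]
where $n$ is a character of $\calO_p^\times$ with components $n_i$. Let $D$ be a totally definite quaternion algebra over $F$, split above $p$, and let $w:\calX_D\to\calW$ be Buzzard's eigenvariety \cite{Bu} for some tame level. The Hecke operator $U_i$ at $i\in I$ defines an invertible function $a_i$ on $\calX_D$. We write $\calW^{>1/p}$ and $\calX_D^{>1/p}$ for the loci where $|T_i|>1/p$ for all $i$. The \emph{normalized slopes} of a point $x$ of $\calX_D^{>1/p}$ are
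\[
s_i(x):=\frac{v_p(a_i(x))}{(p-1)\,v_p(T_i(x))}\qquad(i\in I).
\]
Finally, let $\calJ$ be the partition of $[0,\infty)$ into the sets $\{0\},(0,1),\{1\},(1,2),\{2\},\dots$.

\begin{theorem}\label{T:main}
There is a decomposition
\[
\calX_D^{>1/p}=\bigsqcup_{J=(J_i)\in\calJ^I}\calX_J
\]
into (possibly empty) rigid analytic spaces, each finite over $\calW^{>1/p}$ via $w$, such that $s_i(x)\in J_i$ for all $x\in\calX_J(\CC_p)$ and all $i\in I$.

In particular, along each irreducible or connected component of $\calX_D^{>1/p}$, the slope $v_p(a_i(x))$ tends to $0$ as $v_p(T_i(x))$ tends to $0$.
\end{theorem}

\begin{remark}
We compare this statement with the main theorem of \cite{RZ} (Theorem~1.0.2 there).
\begin{enumerate}
\item That theorem uses the coarser partition $\{0\},(0,1),\{1\},(1,3),\{3\},(3,5),\dots$. Each of its pieces is a finite union of ours, so it follows from Theorem~\ref{T:main}.
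\item Our $T_i$ is the parameter defined in \cite[\S3.6 and \S4.1]{RZ} and used in the proof given there. Ren and Zhao allow any uniformizer at $i$, whereas we take $p$. A change of uniformizer multiplies $U_i$ and $T_i$ by functions on $\calW$ of absolute value $1$, so it changes neither $\calX_D$ nor the $s_i$.
\item In \cite{RZ}, as in \cite{LWX}, the last assertion is worded in terms of an irreducible component of the whole eigenvariety. Over $\calW^{>1/p}$ such a component is a union of irreducible components of $\calX_D^{>1/p}$, and the assertion has to be read along each of these, as above. There can be infinitely many of them (cf.\ \cite{HN}), and then the convergence is not uniform.
\end{enumerate}
\end{remark}

\subsection{Idea of the proof of Theorem~\ref{T:main}}

\begin{enumerate}
\item[\textbf{I.}] The proofs in \cite{LWX,JN2,RZ} bound a Newton polygon from below, and use Atkin--Lehner theory at classical weights to show that the bound is attained at certain points. When $F\ne\QQ$ the individual operators $U_i$ are not compact. Ren and Zhao deal with this by means of a Newton--Hodge decomposition for infinite matrices over noncommutative rings, followed by an induction on the places above $p$.

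\item[\textbf{II.}] We prove instead a statement about a single eigenform, with coefficients in an arbitrary complete field: \emph{if $s_i$ is an integer $l$, then $a_i/T_i^{(p-1)l}$ reduces to a root of unity} (Proposition~\ref{P:key}). This is enough. If the values of $s_i$ on an affinoid accumulated at $l$, a limit of its points would give an eigenform for which this reduction is not a root of unity. Hence the values of $s_i$ have a gap on either side of each integer, and the eigenvariety falls apart.

\item[\textbf{III.}] To prove the statement, we expand the eigenform in the rescaled Mahler basis $T_i^m\binom zm$ at the place $i$. Over the residue field, $U_i$ is then described by the Taylor expansions of a polynomial at the $p$ points of $\FF_p$. We test the eigenvalue equation against the two polynomials
\[
(X^p-X)^r\qquad\text{and}\qquad (X^p-X)^{r+1}/X,
\]
where $r$ is the index of the last coefficient that survives the reduction. We find that $r\le s_i\le r+1$, and that at either endpoint the normalized eigenvalue preserves a finite nonzero subgroup of the residue field.
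\end{enumerate}

Several ingredients are borrowed. The rescaled Mahler basis comes from \cite[\S3 and \S5]{LWX}, and the inequality in Proposition~\ref{P:matrix} is a case of the estimates there. We reprove it, and compute the reduction, by using the $q$-analogue of Mahler expansions studied by Conrad \cite{Con}. Working at one place at a time is an idea of \cite{JN2} and \cite{RZ}, and the latter paper also treats forms merely as continuous functions at the remaining places. The limits in \textbf{II} are points in the sense of Berkovich \cite{Be}.

\subsection{Applications}

Let $\calX_F$ be the cuspidal Hilbert modular eigenvariety of \cite{AIP}, of tame level $\mathfrak n$ prime to $p$. The following statement contains \cite[Theorem~1.2.1]{RZ}.

\begin{corollary}\label{C:Hilbert}
Theorem~\ref{T:main} holds with $\calX_F$ in place of $\calX_D$.
\end{corollary}

\subsection{Further questions}

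Our argument does not count eigenforms, so it does not give the degrees of the pieces, which are computed in \cite{LWX} for the spectral curve when $F=\QQ$. Nor does it locate $s_i$ inside an interval $(l,l+1)$. It would be interesting to know whether it can be refined to approach \cite[Conjecture~1.3.1]{RZ}, which predicts in particular that the $s_i$ are locally constant close enough to the boundary.

\subsection{Structure of the paper}

In \S\ref{S:Mahler} we make one computation with Mahler expansions, and in \S\ref{S:forms} we recall the definitions. The statement about a single eigenform is proved in \S\ref{S:key}, Theorem~\ref{T:main} in \S\ref{S:proof}, and Corollary~\ref{C:Hilbert} in \S\ref{S:Hilbert}. Apart from the construction of $\calX_D$, the proof of Theorem~\ref{T:main} quotes only the theorems of Mahler and Amice and basic properties of affinoid algebras \cite{BGR}.

\subsection{Notations}

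Throughout, $L$ is a field containing $\QQ_p$ and complete for an absolute value $|\cdot|=p^{-v_p(\cdot)}$ extending that of $\QQ_p$. Its residue field need not be algebraic over $\FF_p$. A bar denotes reduction to the residue field, and $|f|_\infty$ is the supremum norm of an $L$-valued function $f$.

\section{Mahler expansions near the boundary of the weight space}\label{S:Mahler}

\subsection{Notations}\label{SS:Mahler}

We use the following two classical theorems.
\begin{itemize}
\item (Mahler; see \cite[\S I.2]{Col}.) A continuous function $f:\ZZ_p\to L$ is the sum of the uniformly convergent series $\sum_{m\ge0}b_m\binom zm$, where $b_m$ is the $m$-th forward difference of $f$ at $0$. In particular $|b_m|\le|f|_\infty$.
\item (Amice; see \cite[Theorem~I.4.7]{Col}.) Suppose that, on each coset $z_0+p^N\ZZ_p$, the function $f$ is a convergent power series in $(z-z_0)/p^N$ with coefficients bounded by $C$. Then $|b_m|\le C\,\bigl|\lfloor m/p^N\rfloor!\bigr|$. This bound decays exponentially in $m$.
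\end{itemize}

In this section $n:1+p\ZZ_p\to L^\times$ is a continuous character. Put $q=\exp(p)$, $T=n(q)-1$ and $\rho=|T|$, and assume that $1/p<\rho<1$. Set
\[
e_m(z):=T^m\binom zm,\qquad \varepsilon:=\max\{|T|,|p/T|\}\in(1/p,1).
\]
A continuous function $f:\ZZ_p\to L$ has a unique expansion $\sum c_me_m$, and each coordinate $c_m$ is continuous for uniform convergence. We put $\|f\|:=\sup_m|c_m|\in[0,\infty]$, and write $f\equiv f'$ if $\|f-f'\|\le\varepsilon$.

\begin{lemma}\label{L:poly}
Let $Q\in\QQ_p[z]$ have degree at most $m$ and satisfy $Q(\ZZ_p)\subset\ZZ_p$. Write its coefficient of $z^m$ as $c/m!$. Then $T^mQ\equiv c\,e_m$. Consequently
\[
e_ke_m\equiv\binom{k+m}{k}e_{k+m},
\]
and $\|ff'\|\le\|f\|\,\|f'\|$ for all $f,f'$ of finite norm.
\end{lemma}

\begin{proof}
We have $Q=c\binom zm+\sum_{s<m}b_s\binom zs$ with $b_s\in\ZZ_p$. So $T^mQ-ce_m=\sum_{s<m}b_sT^{m-s}e_s$ has norm at most $\rho$. The formula for $e_ke_m$ is the case $Q=\binom zk\binom zm$. It gives $\|e_ke_m\|\le1$, and the last assertion follows by expanding the product.
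\end{proof}

In particular, congruences between functions of norm at most $1$ can be multiplied.

\subsection{The action of lower triangular matrices}

\begin{proposition}\label{P:matrix}
For $t\in\ZZ_p$ and $k\ge0$, write
\[
n(1+tpz)\,e_k\Bigl(\frac{z}{1+tpz}\Bigr)=\sum_{m\ge0}c_{m,k}(t)\,e_m(z).
\]
Then $|c_{m,k}(t)|\le\min\{1,\rho^{k-m}\}$, and $\overline{c_{m,k}(t)}$ is the coefficient of $X^k$ in $(X+\bar t)^m$.
\end{proposition}

\begin{proof}
We treat the two factors on the left separately. The polynomial
\[
(1+tpz)^k\binom{z/(1+tpz)}{k}=\frac1{k!}\prod_{s=0}^{k-1}\bigl((1-stp)z-s\bigr)
\]
maps $\ZZ_p$ to $\ZZ_p$, and its leading coefficient lies in $(1+p\ZZ_p)/k!$. Moreover $\|tpz\|\le|p/T|$, so the geometric series gives $(1+tpz)^{-1}\equiv1$. By Lemma~\ref{L:poly},
\begin{equation}\label{E:first}
e_k\Bigl(\frac z{1+tpz}\Bigr)\equiv e_k(z).
\end{equation}

For the other factor, let $Q_m(y):=\prod_{s=0}^{m-1}\frac{y-q^s}{q^m-q^s}$, so that $Q_m(q^N)$ is a Gaussian binomial coefficient. By induction on $N\ge0$, the rule $Q_m(qy)=Q_{m-1}(y)+q^mQ_m(y)$ shows that $Q_m(q^N)\in\ZZ_p$ and that
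\[
X^N=\sum_{m\ge0}Q_m(q^N)\prod_{s=0}^{m-1}(X-q^s).
\]
The powers $q^N$ are dense in $1+p\ZZ_p$, so $Q_m(1+p\ZZ_p)\subset\ZZ_p$. Take $X=n(q)=1+T$. Then $\prod_{s<m}(X-q^s)=\theta_mT^m$ with $|\theta_m-1|\le|p/T|$. By density and uniform convergence,
\[
n(y)=\sum_{m\ge0}\theta_mT^mQ_m(y)\qquad\text{for all }y\in1+p\ZZ_p.
\]
As $p$ is odd, $q^m-q^s\in p(m-s)(1+p\ZZ_p)$. Hence the coefficient of $z^m$ in $Q_m(1+tpz)$ lies in $t^m(1+p\ZZ_p)/m!$, and Lemma~\ref{L:poly} gives
\begin{equation}\label{E:second}
n(1+tpz)\equiv\sum_{m\ge0}t^me_m(z).
\end{equation}

Multiplying \eqref{E:first} and \eqref{E:second}, we see that the function in the statement is congruent to $\sum_{m\ge k}\binom mkt^{m-k}e_m$. This proves $|c_{m,k}(t)|\le1$ and the formula for the reduction. Finally, the same function has supremum norm at most $\rho^k$, so $|c_{m,k}(t)|\,\rho^m\le\rho^k$.
\end{proof}

\section{Automorphic forms for definite quaternion algebras}\label{S:forms}

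\subsection{Overconvergent forms and Hecke operators}

Let $D_f^\times$ be the group of finite ideles of $D$, with its component at $p$ identified with $\GL_2(\QQ_p)^I$. Let $K^p$ be the tame level, and let $\Iw\subset\GL_2(\calO_p)$ consist of the matrices that are upper triangular modulo $p$. The set $D^\times\backslash D_f^\times/K^p\Iw$ is finite.

Let $\chi=(\nu,\mu)$ be an $L$-valued weight. Extend $\nu$ to $(\QQ_p^\times)^I$ by making it trivial on the element $p$ of each factor. Consider the matrices $\eta=\Matrix\alpha\beta\gamma\delta\in\GL_2(\QQ_p)^I$ with $\alpha,\beta\in\calO_p$, $\gamma\in p\calO_p$ and $\delta\in\calO_p^\times$. They act on the right on the space $\calC^{\mathrm{la}}(\calO_p,L)$ of locally analytic functions by
\[
(f\circ\eta)(z)=n(\gamma z+\delta)\,\nu(\det\eta)\,f\Bigl(\frac{\alpha z+\beta}{\gamma z+\delta}\Bigr).
\]
An \emph{overconvergent form of weight $\chi$} is a map
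\[
\phi:D^\times\backslash D_f^\times/K^p\to\calC^{\mathrm{la}}(\calO_p,L)
\quad\text{with}\quad\phi(g\eta)=\phi(g)\circ\eta\ \text{ for all }\eta\in\Iw.
\]
For $i\in I$, let $v_{i,t}$ be the matrix equal to $\Matrix p0{tp}1$ at $i$ and to the identity elsewhere. Then
\[
(U_i\phi)(g):=\sum_{t=0}^{p-1}\phi(gv_{i,t}^{-1})\circ v_{i,t}.
\]

\subsection{The eigenvariety}

Let $\Spm(A)\subset\calW$ be an affinoid. Let $E$ be the $\QQ_p$-Banach space of functions on $\calO_p$ that are analytic on all polydiscs of a fixed, sufficiently small radius. With $E\widehat\otimes A$ in place of $\calC^{\mathrm{la}}(\calO_p,L)$, the definition above gives a Banach $A$-module $S_A$. Evaluation at double coset representatives makes $S_A$ a direct summand of a finite sum of copies of $E\widehat\otimes A$, because the stabilizers act through finite groups. The following two properties are part of the construction of $\calX_D$ in \cite[\S5 and Part~III]{Bu}.

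\begin{enumerate}
\item[(E1)] The morphism $\bigl(w,\prod_ia_i^{-1}\bigr):\calX_D\to\calW\times\AAA^1$ is finite.
\item[(E2)] The space $\calX_D$ is admissibly covered by affinoids $\Spm(B)$, where $B\subset\End_A(M)$ is the $A$-algebra generated by the Hecke operators on a finitely generated, Hecke-stable direct summand $M$ of some $S_A$.
\end{enumerate}

\begin{lemma}\label{L:points}
Let $B$ be as in \textup{(E2)}, let $x:B\to L$ be a continuous homomorphism, and let $i\in I$. There is a nonzero $L$-valued overconvergent form $\phi$ of weight $w(x)$ with $U_i\phi=a_i(x)\phi$.
\end{lemma}

\begin{proof}
The $B$-module $M$ is finite and faithful, so $M\otimes_BL\neq0$ by Nakayama's lemma. Thus $a_i(x)$ is an eigenvalue of $U_i$ on a quotient of the finite-dimensional space $M\otimes_AL$, and hence on $M\otimes_AL$ itself. Since $M$ is a direct summand of a finite sum of copies of $E\widehat\otimes A$, specialization embeds $M\otimes_AL$ in the space of forms of weight $w(x)$.
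\end{proof}

\section{The $U_i$-eigenvalue of a single eigenform}\label{S:key}

Fix a place $i\in I$ and an $L$-valued weight $\chi$ with $1/p<|T_i|<1$. We apply \S\ref{S:Mahler} to the character $n_i$, so $T=T_i$ and $\rho=|T_i|$. This section proves the following.

\begin{proposition}\label{P:key}
Let $\phi\ne0$ be an overconvergent form of weight $\chi$ with $U_i\phi=a\phi$, where $a\in L^\times$. Then $|a|\le1$. If $l\ge0$ is an integer for which $u:=a/T^{(p-1)l}$ has absolute value $1$, then $\bar u$ is a root of unity.
\end{proposition}

\subsection{The eigenvalue equation in Mahler coordinates}

Let $\calC$ be the space of continuous functions $D_f^\times\to L$ that are left invariant under $D^\times$. Since $D^\times\backslash D_f^\times/K^p\Iw$ is finite, every $f\in\calC$ has compact image. So $|f|_\infty$ is attained, and if $|f|_\infty\le1$, then $\bar f$ takes only finitely many values.

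Put $\Phi(g):=\phi(g)(0)$. It is right invariant under $K^p$, and
\begin{equation}\label{E:Phi}
\Phi(g\eta)=n(\delta)\,\nu(\det\eta)\,\phi(g)(\beta/\delta)\qquad\text{for }\eta=\Matrix\alpha\beta\gamma\delta\in\Iw.
\end{equation}
Hence $\Phi$ is a nonzero element of $\calC$. For $z\in\ZZ_p$, let $\tau(z)$ be the matrix equal to $\Matrix1z01$ at $i$ and to the identity elsewhere. Write $g_t:=gv_{i,t}^{-1}$. We evaluate $a\phi(g)=(U_i\phi)(g)$ at the point of $\calO_p$ with coordinate $z$ at $i$ and $0$ elsewhere, and obtain
\begin{equation}\label{E:eigen}
a\,\Phi(g\tau(z))=\sum_{t=0}^{p-1}n_i(1+tpz)\,\Phi\Bigl(g_t\,\tau\Bigl(\frac{pz}{1+tpz}\Bigr)\Bigr).
\end{equation}

Define two operators of norm at most $1$ on $\calC$ by
\[
(\Delta f)(g)=f(g\tau(1))-f(g),\qquad(\Delta_pf)(g)=f(g\tau(p))-f(g).
\]
They are related by
\begin{equation}\label{E:Delta}
\Delta_p=(1+\Delta)^p-1=\Delta^p+p\Delta R\qquad\text{with }R\in\ZZ[\Delta].
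\end{equation}
For $k,m\ge0$, consider the elements
\[
G_k:=T^{-k}\Delta_p^k\Phi\qquad\text{and}\qquad H_m:=a\,T^{-m}\Delta^m\Phi
\]
of $\calC$. By Mahler's theorem, $\Phi(g\tau(pz))=\sum_kG_k(g)e_k(z)$ and $a\,\Phi(g\tau(z))=\sum_mH_m(g)e_m(z)$. So \eqref{E:eigen} says that
\begin{equation}\label{E:HG}
H_m(g)=\sum_{t=0}^{p-1}\sum_{k\ge0}c_{m,k}(t)\,G_k(g_t).
\end{equation}

The next lemma is a form of the familiar fact that $U_i$ improves overconvergence.

\begin{lemma}\label{L:decay}
We have $|G_k|_\infty\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Call $\sigma\in[\rho,1)$ \emph{good} if $|\Delta^m\Phi|_\infty=O(\sigma^m)$. By \eqref{E:Phi}, for each $g$ the function $(\eta,z)\mapsto\Phi(g\eta\tau(z))$ is locally analytic on the compact manifold $\Iw\times\ZZ_p$. There are finitely many double cosets, so Amice's theorem applies to all the functions $z\mapsto\Phi(g\tau(z))$ with the same $N$ and $C$. Hence a good $\sigma$ exists.

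Let $\sigma$ be good. Expanding the $k$-th power of \eqref{E:Delta} and using $|p|<\sigma$, we get
\[
|\Delta_p^k\Phi|_\infty\le\max_{0\le s\le k}|p|^s\,|\Delta^{p(k-s)+s}\Phi|_\infty=O(\sigma^{2k}).
\]
Then \eqref{E:HG} and Proposition~\ref{P:matrix} give
\[
|a|\,|\Delta^m\Phi|_\infty\le\sup_{k\ge0}\,\min\{\rho^{m-k},1\}\,|\Delta_p^k\Phi|_\infty=O\bigl(\max\{\rho,\sigma^2\}^m\bigr).
\]
So $\max\{\rho,\sigma^2\}$ is good. After finitely many such steps we find that $\rho$ is good. The first estimate now reads $|G_k|_\infty=O(\rho^k)$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:key}}

By Lemma~\ref{L:decay}, we may scale $\phi$ so that $\max_k|G_k|_\infty=1$, and there is a largest index $r$ with $\bar G_r\ne0$. By \eqref{E:HG}, $|H_m|_\infty\le1$ for all $m$. Write $|a|=\rho^\lambda$. We compute $H_m$ in two ways.

\smallskip
\noindent\emph{Step 1: from the definition.}
Expanding $\Delta^{pk}=(\Delta_p-p\Delta R)^k$, and using $|\Delta_p^{k-s}\Phi|_\infty\le\rho^{k-s}$ and $|p|<\rho$, we get
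\[
T^{-k}\Delta^{pk}\Phi=G_k+G_k'\qquad\text{with }|G_k'|_\infty<1.
\]
Therefore, with $k=\lfloor m/p\rfloor$,
\begin{equation}\label{E:direct}
H_m=a\,T^{-(m-k)}\,\Delta^{m-pk}(G_k+G_k'),
\qquad\text{so}\qquad
|H_m|_\infty\le\rho^{\lambda-(m-\lfloor m/p\rfloor)}.
\end{equation}
For $m=pr$ the inequality is an equality. As $|H_{pr}|_\infty\le1$, we conclude that $\lambda\ge(p-1)r$. In particular $|a|\le1$.

\smallskip
\noindent\emph{Step 2: from the eigenvalue equation.}
For $P=\sum b_mX^m\in\FF_p[X]$, put $\bar H_P:=\sum b_m\bar H_m$. By Proposition~\ref{P:matrix}, the reduction of \eqref{E:HG} gives
\[
\bar H_P(g)=\sum_{t=0}^{p-1}\sum_{k=0}^{r}\bigl(\text{coefficient of $X^k$ in }P(X+t)\bigr)\cdot\bar G_k(g_t).
\]
The polynomial $P_1=(X^p-X)^r$ is invariant under $X\mapsto X+t$, and its lowest term is $(-1)^rX^r$. The polynomial $P_2=(X^p-X)^{r+1}/X$ vanishes to order $r+1$ at each $t\ne0$, and its lowest term is $(-1)^{r+1}X^r$. Hence
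\begin{equation}\label{E:two}
\bar H_{P_1}(g)=(-1)^r\sum_{t=0}^{p-1}\bar G_r(g_t),
\qquad
\bar H_{P_2}(g)=(-1)^{r+1}\,\bar G_r(g_0).
\end{equation}
The map $g\mapsto g_0$ is a bijection of $D_f^\times$, so $\bar H_{P_2}\ne0$. Thus $\bar H_m\neq0$ for some $m\le\deg P_2=pr+p-1$. Since $m-\lfloor m/p\rfloor$ is nondecreasing in $m$, \eqref{E:direct} gives $\lambda\le(p-1)(r+1)$.

\smallskip
\noindent\emph{Step 3: integer slopes.}
Suppose that $\lambda=(p-1)l$. By Steps 1 and 2, $l$ is $r$ or $r+1$. For $m\le pl-2$ we have $m-\lfloor m/p\rfloor<(p-1)l$, so $\bar H_m=0$ by \eqref{E:direct}. Let $V$ be the $\FF_p$-span of the values of $\bar G_r$. It is a finite nonzero subgroup of the residue field of $L$.

Assume that $l=r$. As $p\ge3$, the polynomial $P_1$ is $X^{pl}$ plus terms of degree at most $pl-2$. So $\bar H_{P_1}=\bar H_{pl}$, and \eqref{E:direct} and \eqref{E:two} give
\[
\bar u\,\bar G_r(g)=(-1)^r\sum_{t=0}^{p-1}\bar G_r(g_t)\qquad\text{for all }g.
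\]
Hence $\bar uV\subset V$.

Assume that $l=r+1$. Then $P_2$ is monic of degree $pl-1$. So $\bar H_{P_2}=\bar H_{pl-1}$, and \eqref{E:direct} and \eqref{E:two} give
\[
\bar u\,(\Delta^{p-1}\bar G_r)(g)=(-1)^{r+1}\,\bar G_r(g_0)\qquad\text{for all }g.
\]
Hence $V\subset\bar uV$.

In both cases multiplication by $\bar u$ permutes the finite nonempty set $V\setminus\{0\}$. Therefore $\bar u$ is a root of unity.\qed

\section{Proof of the main theorem}\label{S:proof}

\subsection{Gaps around the integer slopes}

For $i\in I$ and an integer $l\ge0$, let $u_{i,l}:=a_i/T_i^{(p-1)l}$. This is an invertible function on $\calX_D^{>1/p}$.

\begin{proposition}\label{P:gap}
Let $Y\subset\calX_D^{>1/p}$ be an affinoid open subset. For all $i$ and $l$, we have $|a_i|\le1$ on $Y$, and $1$ is not an accumulation point of the set $\{|u_{i,l}(y)|:y\in Y\}$.
\end{proposition}

\begin{proof}
Since $Y$ is quasi-compact, we may assume that it lies in one of the affinoids of (E2). By the maximum principle, $T_i$ and $p/T_i$ are topologically nilpotent in $\calO(Y)$. So Lemma~\ref{L:points} and Proposition~\ref{P:key} apply to every continuous homomorphism $\calO(Y)\to L$. In particular $|a_i|\le1$ on $Y$.

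Write $u=u_{i,l}$, and suppose that there are points $y_1,y_2,\ldots\in Y$ with $|u(y_k)|\neq1$ and $|u(y_k)|\to1$. For $f\in\calO(Y)$, let $|f|_*$ be the limit of the bounded sequence $|f(y_k)|$ along a fixed nonprincipal ultrafilter. Then $|\cdot|_*$ is a multiplicative ultrametric seminorm. It extends the absolute value of $\QQ_p$ and is bounded by the supremum seminorm. Let $L$ be the completed fraction field of $\calO(Y)/\ker|\cdot|_*$. The homomorphism $\calO(Y)\to L$ is continuous, $|u|_*=1$, and for every $N\ge1$,
\[
|u^N-1|_*=\lim_{k\to\infty}\max\{|u(y_k)|^N,1\}=1.
\]
So $\bar u$ is not a root of unity, which contradicts Proposition~\ref{P:key}.
\end{proof}

\subsection{Conclusion}\label{SS:conclusion}

We now deduce Theorem~\ref{T:main}, using nothing about $\calX_D$ except (E1) and Proposition~\ref{P:gap}. For $J\in\calJ^I$, let $\calX_J$ be the set of points of $\calX_D^{>1/p}$ at which $s_i\in J_i$ for all $i$. Since $s_i\ge0$, these sets partition $\calX_D^{>1/p}$.

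\smallskip
\noindent\emph{The decomposition.}
Let $Y\subset\calX_D^{>1/p}$ be an affinoid open subset, and fix $i$ and $l$. By Proposition~\ref{P:gap}, there is $\theta\in p^\QQ\cap(0,1)$ such that the subsets $\{s_i<l\}$, $\{s_i=l\}$ and $\{s_i>l\}$ of $Y$ are the affinoid subdomains
\[
\{|u_{i,l}|\ge\theta^{-1}\},\qquad\{|u_{i,l}|=1\},\qquad\{|u_{i,l}|\le\theta\}.
\]
The conditions defining these subdomains hold at their $\CC_p$-points as well. By the maximum principle for $a_i^{-1}$ and $T_i$, the function $s_i$ is bounded on $Y$. It follows that the sets $Y\cap\calX_J$ are affinoid subdomains of $Y$, and that all but finitely many are empty. As $Y$ is arbitrary, the $\calX_J$ are admissible open and form an admissible covering of $\calX_D^{>1/p}$. This is the required decomposition. On $\calX_J$ we have
\begin{equation}\label{E:bound}
0\le v_p(a_i)\le(p-1)(\sup J_i)\,v_p(T_i),
\end{equation}
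which gives the last assertion of the theorem.

\smallskip
\noindent\emph{Finiteness.}
Let $\Spm(A)\subset\calW^{>1/p}$ be an affinoid open subset, and let $Z$ be its preimage in $\calX_J$. As $Z$ is open and closed in $w^{-1}(\Spm(A))$, it is finite over $\Spm(A)\times\AAA^1$ by (E1). By \eqref{E:bound} and $v_p(T_i)<1$, there is an integer $h$ such that $\xi:=p^h\prod_ia_i^{-1}$ satisfies $|\xi|<1$ on $Z$. Hence $Z$ is affinoid, and the homomorphism
\[
A\langle X\rangle\to\calO(Z),\qquad X\mapsto\xi,
\]
is finite. It remains to show that its image $C$ is finite over $A$.

The map $Z\to\Spm(C)$ is surjective, so $\xi$ is topologically nilpotent in $C$ by the maximum principle. Let $A_0$ be the unit ball of a residue norm on $A$. The image of $pA_0\langle X\rangle$ is open in $C$, so $\xi^N=pf(\xi)$ for some $N\ge1$ and $f\in A_0\langle X\rangle$. Modulo $X^N-pf$, every element of $A_0\langle X\rangle$ is the sum of a polynomial over $A_0$ of degree less than $N$ and an element of $pA_0\langle X\rangle$. Iterating and passing to the limit, we find that $1,\xi,\dots,\xi^{N-1}$ generate $C$ as an $A$-module. This proves Theorem~\ref{T:main}.\qed

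\section{Application to Hilbert modular eigenvarieties}\label{S:Hilbert}

As in \cite[\S6]{RZ}, we pass to a quadratic extension of $F$. Only Proposition~\ref{P:gap} has to be transferred, so we need no morphism of eigenvarieties. A density argument in the manner of \cite{Ch} suffices.

\subsection{Classical points}

We normalize the weight map and the functions $a_i$ on $\calX_F$ as in \cite{Bi,RZ}, so that the classical Jacquet--Langlands correspondence preserves them. We use the following known facts.
\begin{enumerate}
\item[(H1)] The space $\calX_F$ satisfies (E1), by its construction in \cite{AIP}.
\item[(H2)] The points attached to classical cuspidal eigenforms with all weights at least $2$ are Zariski dense in $\calX_F$. This is the usual consequence of the classicality theorem \cite{TX}; see \cite[\S5]{Bi}.
\item[(H3)] Let $F'/F$ be a totally real quadratic extension, and let $D'$ be the quaternion algebra over $F'$ ramified exactly at the infinite places, which exists as $[F':\QQ]$ is even. The automorphic representation of an eigenform as in (H2) has a base change to $F'$, compatible with local base change at every place \cite{La}. This base change is cuspidal, because a representation that is discrete series at infinity is not induced from $F'$. It transfers to $D'$ with the same finite components \cite{JL}.
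\end{enumerate}

\subsection{Proof of Corollary~\ref{C:Hilbert}}

Take $F'=F(\sqrt d)$, where $d\equiv1\pmod p$ is a positive integer that is not a square in $F$. Then $F'$ is totally real and $p$ splits completely in it. We mark the objects attached to $F'$ with a prime, and give $\calX_{D'}$ the tame level $\mathfrak n\calO_{F'}$. Consider the morphisms
\[
\calX_F\xrightarrow{\ \psi\ }\calW'\times\GG_m^{I'}\xleftarrow{\ \psi'\ }\calX_{D'}.
\]
Here $\psi'=(w,(a_{i'})_{i'\in I'})$, while $\psi$ sends a point $x$ of weight $(\nu,\mu)$ to the point with weight $(\nu\circ\Nm_{F'/F},\mu)$ and with coordinate $a_i(x)$ at each $i'$ above $i$. Note that $\psi^*T_{i'}=T_i$.

By (E1) the morphism $\psi'$ is finite, so its image is Zariski closed. Base change does not alter the local components at the places above $p$ or $\infty$, since these split in $F'$. So by (H3) the image of $\psi'$ contains $\psi(x)$ for every point $x$ as in (H2). By density it contains $\psi(\calX_F)$.

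Let $Y\subset\calX_F^{>1/p}$ be an affinoid open subset. By the maximum principle, $\psi(Y)$ lies in an affinoid open subset of $(\calW')^{>1/p}\times\GG_m^{I'}$. The preimage of that subset under $\psi'$ is an affinoid $Y'\subset\calX_{D'}^{>1/p}$. For $i'$ above $i$, every value of $|u_{i,l}|$ on $Y$ is a value of $|u_{i',l}|$ on $Y'$. Since $a_i=u_{i,0}$, both assertions of Proposition~\ref{P:gap} pass from $Y'$ to $Y$. In view of (H1), the argument of \S\ref{SS:conclusion} now applies to $\calX_F$.\qed

\end{document}
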